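# The Minimax Regret of Contextual Pricing against a Strategic Buyer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers $T$ items, with adversarially chosen $d$-dimensional features, to one buyer with an unknown linear valuation. The buyer knows the seller's algorithm and maximizes his $\gamma$-discounted utility. Let $\tau=1/(1-\gamma)$. We prove that the minimax regret of posted prices is
$$\Theta\big(\min\{T,\ d\tau+d\log\log(4+T/d)\}\big),$$
with absolute constants. The best previous bound was $O(\log^2T)$ for fixed $d$ and $\gamma$. Two special cases are also new. For $d=1$, we close the gap in the problem of Amin, Rostamizadeh and Syed (2013): the answer is $\Theta(\tau+\log\log T)$ whenever $\tau\le T$. For a myopic buyer, we remove the additive $d\log d$ from the bound of Liu, Paes Leme and Schneider (2021). We also show that with menus the minimax regret is $\Theta(\min\{T,d\tau\})$.

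## 1. Introduction

### 1.1 Model

Let $K\subset\mathbb R^d$ be a known convex body. A *context* is an affine function $x:K\to[0,1]$. An adversary fixes a type $\theta^*\in K$ and contexts $x_1,\dots,x_T$. The buyer's value in round $t$ is $v_t=x_t(\theta^*)$.

The seller knows $T$ and $\gamma\in[0,1)$ and commits to a mechanism, which may use private coins. In round $t$ she sees $x_t$ and offers a finite *menu* of allocation–payment pairs in $[0,1]^2$. The outside option $(0,0)$ is always available. A *posted price* $p$ is the menu $\{(0,0),(1,p)\}$. The buyer picks an entry $(a_t,\pi_t)$ and gets utility $u_t=a_tv_t-\pi_t$.

The buyer knows the mechanism, his type and the contexts. He is *rational*: almost surely, in each round $t$, his strategy maximizes the expectation of $\sum_{t'\ge t}\gamma^{t'-t}u_{t'}$ given what he has seen, including the current offer. The case $\gamma=0$ is the myopic buyer. The seller's regret is
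$$\mathrm{Reg}=\mathbb E\sum_{t=1}^T(v_t-\pi_t).$$

The *minimax regret* is the best guarantee, over all types, context sequences and rational strategies, for the worst body $K$. Throughout,
$$\tau=\frac1{1-\gamma},\qquad \Lambda=\log_2\log_2(4+T/d).$$
The *fixed-value problem* is the case $K=[0,1]$ with $x_t(\theta)=\theta$ for all $t$.

### 1.2 Previous results

**Fixed value.** Kleinberg and Leighton [6] proved that the regret against a myopic buyer is $\Theta(\log\log T)$. Amin, Rostamizadeh and Syed [1] introduced the strategic buyer and proved an $\Omega(\min\{T,\tau\})$ lower bound. Following work of Mohri and Muñoz Medina [10], the best posted-price bounds are:

- $O(\tau\log\tau\cdot\log\log T)$, by Drutsa [4];
- $O(\tau\log\tau+\log T)$, by Haghtalab, Lykouris, Nietert and Wei [5].

Zuo [15] recently showed that two-entry menus achieve the optimal regret $\Theta(\min\{T,\tau\})$. That paper does not treat contexts or improve the posted-price bounds.

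**Contexts, strategic buyer.** Amin, Rostamizadeh and Syed [2] obtained $\tilde O(T^{2/3})$ for stochastic contexts. For adversarial contexts, the best bound we know is $O(\log^2T)$ for fixed $d$ and $\gamma$, by Zhiyanov and Drutsa [14].

**Contexts, myopic buyer.** Liu, Paes Leme and Schneider [7] obtained $O(d\log\log T+d\log d)$, which is optimal up to the additive term. See [3] for a recent account. Recent optimal bounds for contextual search [12] concern absolute error rather than pricing loss.

### 1.3 New results

All implied constants are absolute.

**Theorem 1.** The minimax regret of posted-price mechanisms is $\Theta(\min\{T,\ d(\tau+\Lambda)\})$.

**Theorem 2.** The minimax regret of menu mechanisms is $\Theta(\min\{T,\ d\tau\})$. Two entries besides the outside option suffice.

The upper bounds hold for every convex body. The lower bounds hold for randomized mechanisms on $K=[0,1]^d$ with coordinate contexts. For $d=1$ this is the fixed-value problem.

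**Theorem 3.** There are deterministic posted-price mechanisms with regret

- **(a)** $O(d(\tau\ln(e\tau)+\Lambda))$ in general, and in particular $O(d\Lambda)$ against a myopic buyer;
- **(b)** $O(\tau+\Lambda)$ in the fixed-value problem.

### 1.4 Ideas

We start from the key idea of Zuo [15]. If the value is known to within $\delta$, the seller can ask a question while continuing to sell near the bottom of the interval. The time needed to make the answer honest then costs only $O(\delta)$ per round, and these costs sum over all scales to $O(\tau)$. Contexts create two obstacles.

First, Zuo enforces honesty by repeating a question, which multiplies the cost of a lie. A context may never repeat. We instead divide the *benefit* of a lie, by using only a randomly chosen answer.

Second, the width of a convex body can exceed its standard deviation by a factor of order $d$. This gap is the source of the $d\log d$ in [7]. We give up valid intervals and set a floor price from the mean and variance of a log-concave measure. The floor can be wrong in either direction, and both errors are paid for by one potential:

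- If the floor is too high, its rejection removes all but an exponentially small part of the measure.
- If it is too low, the seller sees only a sale. However, she tilts the measure toward higher values after sales, so the weight near $\theta^*$ grows exponentially in the revenue she lost.

We borrow doubly exponential scales and low-quantile prices from [6, 7], and delays with alternating blocks from [5]. Log-concave density updates for contextual search appear in [11]. Limiting incentives by randomization is in the spirit of [8], and the tilt resembles feel-good Thompson sampling [13].

## 2. The mechanism

### Parameters

Put
$$n_1=128,\qquad n_{i+1}=n_i^2,\qquad r_i=n_i^{-6},\qquad s_i=n_i^{-8},\qquad z_i=n_i^{-10}.$$
Let $L\ge1$ be the least index with $n_L\ge T/d$. Then $L=O(\Lambda)$. There are two variants:

- *Randomized:* $h=\lceil\tau\rceil$ and $m_i=\lceil h/n_i\rceil$.
- *Deterministic:* $h=\lceil\tau\ln(e\tau)\rceil$ and $m_i=1$.

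For each $i\le L$, split time into consecutive *$i$-blocks* of length $D_i=hn_i$. Pad the last block with empty rounds. For $i<L$, each $i$-block lies inside one $(i+1)$-block.

During its $b$-th block, level $i$ uses a fixed probability measure $\mu_{i,b}$ on $K$. The measures $\mu_{i,1}$ and $\mu_{i,2}$ are uniform. The data of block $b$ are used to compute $\mu_{i,b+2}$ from $\mu_{i,b}$.

### Offers

Let $c_{i,t}$ and $\sigma_{i,t}$ be the mean and standard deviation of $x_t$ under the current level-$i$ measure. The *level* of round $t$ is the least $i\le L$ with $\sigma_{i,t}>s_i$. If there is none, the level is $L+1$.

A round of level $i$ has *floor*
$$\ell_t=\begin{cases}0,&i=1,\\ \max\{0,\ c_{i-1,t}-r_{i-1}\},&i\ge2.\end{cases}$$

For $i\le L$, the first $m_i$ rounds of level $i$ in each $i$-block are *probes*. In a probe, let $y_t$ be the $(1/n_i)$-quantile of $x_t$ under the current level-$i$ measure.

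If the round is not a probe, or if $y_t\le\ell_t$, the seller posts the price $\ell_t$. Otherwise the *posted-price version* posts $y_t$. The *menu version* instead offers a menu of Zuo's form, with $\alpha=1/n_i$:
$$\text{low}=\big(1-\alpha,\ (1-\alpha)\ell_t\big),\qquad \text{high}=\big(1,\ (1-\alpha)\ell_t+\alpha y_t\big).$$

The seller labels the round as follows.

| Offer | Choice | Labels |
|---|---|---|
| price $\ell_t$ | accept | *sale*, and *up* if a probe |
| price $\ell_t$ | reject | *failure* |
| price $y_t>\ell_t$ | accept | *sale*, *up* |
| price $y_t>\ell_t$ | reject | *down* |
| menu | high | *sale*, *up* |
| menu | low | *sale*, *down* |
| menu | outside option | *failure* |

There is one exception. If $\ell_t=0$, a choice that would be a failure is recorded as accepting $\ell_t$, or as choosing low, according to the offer. The payment is $0$ either way.

Thus a failure has level $i\ge2$ and floor $\ell_t=c_{i-1,t}-r_{i-1}$. Every probe is exactly one of up, down and failure.

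### Updates

At the end of the $b$-th $i$-block, the seller does the following.

1. Draw $j$ uniformly from $\{1,\dots,m_i\}$. If the block has a $j$-th probe $t$ of level $i$ and it is up, set $A=\{x_t\ge y_t-2z_i\}$. If it is down, set $A=\{x_t\le y_t+2z_i\}$. In all other cases set $A=K$.

2. Choose an *audit set* $C$. In the randomized variant, $C$ consists of one uniformly random round of the block. In the deterministic variant, $C$ is the whole block.

3. If $C$ contains a failure of level $i+1$, let $t$ be the first one and set $B=\{x_t\le\ell_t+2z_i\}$. Otherwise set $B=K$.

4. Let $C^+$ be the set of sales of level $i+1$ in $C$. Set
$$g(\theta)=\frac{n_i^2}{|C|}\sum_{t\in C^+}\big(x_t(\theta)-c_{i,t}\big),\qquad d\mu_{i,b+2}=\frac1Z\,\mathbf 1_A\mathbf 1_B\,e^{g}\,d\mu_{i,b},$$
where $Z$ is the normalizing constant.

If $Z=0$, she sets $\mu_{i,b+2}=\mu_{i,b}$. We will see that this does not happen against a rational buyer. Every density is the exponential of an affine function restricted to a convex set, so it is log-concave.

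## 3. Upper bounds

We analyze both variants and both versions together.

**Lemma 4.** Let $\mu$ have a log-concave density on $\mathbb R^d$. Let $f$ be affine, with mean $c$ and standard deviation $\sigma$ under $\mu$.

- (a) If $\sigma>0$, the law of $f$ has density at most $1/\sigma$.
- (b) $\mu(|f-c|>u\sigma)\le e^{1-u}$ for all $u\ge0$.
- (c) If $c=0$ and $\sigma\le1/2$, then $\ln\int e^f\,d\mu\le6\sigma$.

*Proof.* Marginals of log-concave densities are log-concave, and (a) and (b) are standard one-dimensional facts [9, Section 5]. By (b),
$$\int e^{f}d\mu\le1+\int_0^\infty\sigma e^{\sigma u}e^{1-u}\,du=1+\frac{e\sigma}{1-\sigma}\le1+6\sigma.\qquad\blacksquare$$

### 3.1 The labels are accurate

**Lemma 5.** Against a rational buyer, almost surely every round $t$ of level $i\le L+1$ satisfies
$$\text{sale}\Rightarrow v_t\ge\ell_t-z_i,\qquad \text{failure}\Rightarrow v_t\le\ell_t+z_i,$$
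$$\text{up}\Rightarrow v_t\ge y_t-z_i,\qquad \text{down}\Rightarrow v_t\le y_t+z_i.$$

*Proof.* Suppose the buyer's choice gives current utility $\varepsilon$ less than the best entry. Consider the deviation in which he takes the best entry and then follows his strategy as if he had made the original choice. Couple the two runs by using the same coins.

Levels, probes and offers depend on past choices only through the measures. The choice in round $t$ can enter at most two updates:

- the level-$i$ update of its block, if step 1 selects $t$, which has probability at most $1/m_i$;
- the level-$(i-1)$ update of its block, if $t\in C$, which has probability $|C|/D_{i-1}$.

These coins are independent of everything seen by round $t$. If neither event occurs, the two runs agree after round $t$. A measure produced by a level-$k$ update of the block containing $t$ is first used after round $t+D_k$. Utilities lie in $[-1,1]$, so rationality gives
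$$\varepsilon\le2\tau\left(\frac{\gamma^{D_i}}{m_i}+\frac{|C|\,\gamma^{D_{i-1}}}{D_{i-1}}\right).$$
The first term is absent for $i=L+1$, and the second is absent for $i=1$.

Recall that $\gamma\le e^{-1/\tau}$. In the randomized variant, $\gamma^{D_k}\le e^{-n_k}$, $\tau/m_i\le n_i$ and $\tau|C|/D_{i-1}\le1$. In the deterministic variant, $\tau\gamma^{D_k}\le\tau(e\tau)^{-n_k}\le e^{-n_k}$. In both cases, with the same convention on absent terms,
$$\varepsilon\le2n_ie^{-n_i}+2e^{-n_{i-1}}\le n_i^{-11}=z_i/n_i.$$
The second inequality follows from $4e^{-n}\le n^{-22}$ for $n\ge128$.

For posted prices the four implications follow at once. For the menu, the utility of high minus that of low is $\alpha(v_t-y_t)$, and the utility of low is $(1-\alpha)(v_t-\ell_t)$. Since $\varepsilon\le\alpha z_i\le(1-\alpha)z_i$ and $y_t>\ell_t$, the implications follow again.

In the exceptional case $\ell_t=0$, the labels sale and up follow from $v_t\ge0$. The label down follows from $v_t\le\ell_t+z_i\le y_t+z_i$. $\blacksquare$

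### 3.2 The potential inequality

For a sale $t$ of level $i+1$, define $w_t=v_t-c_{i,t}+2r_i$. Since $\ell_t\ge c_{i,t}-r_i$, Lemma 5 gives
$$w_t\ge v_t-\ell_t+r_i\ge0.\tag{1}$$

We use the following nonnegative quantities.

- $N_i$ and $S_i$ are the expected numbers of rounds and of failures of level $i$.
- $P_i$ and $Q_i$ are the expected numbers of up and of down probes of level $i$.
- $G_i=(P_i/n_i+Q_i\ln n_i)/m_i$.
- $W_{i+1}$ is the expected sum of $w_t$ over sales of level $i+1$.
- $F_i$ is the expected number of $i$-blocks whose audit set contains a failure of level $i+1$.

**Lemma 6.** For $i\le L$ and $n=n_i$,
$$\frac nhW_{i+1}+\frac{G_i}8+\frac{n^2F_i}8\ \le\ 20\,d\ln n+\frac{3N_{i+1}}{hn^5}.\tag{2}$$

*Proof.* Write $r,s,z$ for $r_i,s_i,z_i$. Let $K^*=(1-z)\theta^*+zK\subseteq K$. Its uniform measure is $z^d$, and $|x_t(\theta)-v_t|\le z$ for all $\theta\in K^*$ and all $t$.

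By Lemma 5 and $z_{i+1}\le z$, every level-$i$ update has $K^*\subseteq A\cap B$. By induction, $K^*$ keeps positive mass and $Z>0$ in every update.

Along the odd blocks, the final mass of $K^*$ is at least $z^d\prod_b\big(e^{\min_{K^*}g_b}/Z_b\big)$ and at most $1$. The same holds along the even blocks. Hence
$$\sum_b\Big(\min_{K^*}g_b-\ln Z_b\Big)\le2d\ln(1/z)=20\,d\ln n.\tag{3}$$

Fix a block and let $\mu=\mu_{i,b}$. Hölder's inequality with exponents $4,4,2$ gives
$$-\ln Z\ge\tfrac14\ln\frac1{\mu(A)}+\tfrac14\ln\frac1{\mu(B)}-\tfrac12\ln\int e^{2g}d\mu.\tag{4}$$

*The set $A$.* A probe of level $i$ has $\sigma_{i,t}>s$. By Lemma 4(a), $x_t$ falls in any given interval of length $2z$ with probability at most $2z/s=2/n^2$.

If the selected probe is up, then $\mu(A)\le1-1/n+2/n^2$, so $\ln(1/\mu(A))\ge1/(2n)$. If it is down, then $\mu(A)\le2/n$, so $\ln(1/\mu(A))\ge\frac12\ln n$.

*The set $B$.* A failure of level $i+1$ has $\sigma_{i,t}\le s$ and $\ell_t=c_{i,t}-r$. Also $r-2z>(n^2-1)s$. So if $C$ contains such a failure, Lemma 4(b) gives $\mu(B)\le e^{2-n^2}\le e^{-n^2/2}$.

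*The tilt.* Under $\mu$, the affine function $g$ has mean zero and standard deviation at most $n^2s|C^+|/|C|\le n^{-6}$. Lemma 4(c) gives
$$\tfrac12\ln\int e^{2g}d\mu\le6n^2s\,|C^+|/|C|.$$
Since $z+6s\le r$,
$$\min_{K^*}g-\tfrac12\ln\int e^{2g}d\mu\ \ge\ \frac{n^2}{|C|}\sum_{t\in C^+}(v_t-c_{i,t}-r)=\frac{n^2}{|C|}\sum_{t\in C^+}(w_t-3r).$$

Insert these bounds into (4) and (3), and take expectations. Conditionally on the history through the end of a block, each of its level-$i$ probes is selected with probability $1/m_i$. Each of its rounds satisfies $\mathbb E[\mathbf 1\{t\in C\}/|C|]=1/D_i$. Therefore
$$\frac{n^2}{D_i}\big(W_{i+1}-3rN_{i+1}\big)+\frac{G_i}8+\frac{n^2F_i}8\le20\,d\ln n.$$
Substituting $D_i=hn$ and $r=n^{-6}$ gives (2). $\blacksquare$

### 3.3 Counting rounds

**Lemma 7.** With $n=n_i$,
$$S_{i+1}\le hnF_i\quad(i\le L),\qquad N_1\le hn_1^2G_1,\qquad N_{i+1}\le h\,(n^4G_{i+1}+n^5F_i)\quad(i<L).$$

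*Proof.* If an $i$-block has $k$ failures of level $i+1$, its audit set contains one with probability at least $k/D_i$. This gives the first bound.

An $i$-block with $k$ rounds of level $i$ has $\min\{k,m_i\}\ge km_i/D_i$ probes of level $i$. Let $Y_i$ be the expected number of level-$i$ probes that are failures. Then
$$N_i\le\frac{D_i}{m_i}(P_i+Q_i+Y_i)\le D_i\Big(n_iG_i+\frac{Y_i}{m_i}\Big).\tag{5}$$
Since $Y_1=0$, the second bound follows.

For the third bound, apply (5) at level $i+1$. It suffices to show $Y_{i+1}/m_{i+1}\le n^3F_i$. In the randomized variant this follows from $Y_{i+1}\le S_{i+1}\le hnF_i$ and $m_{i+1}\ge h/n^2$. In the deterministic variant, each $i$-block contains at most one probe of level $i+1$ and is audited in full, so $Y_{i+1}\le F_i$. $\blacksquare$

**Lemma 8.** For every $i\le L$,
$$\frac{n_i}hW_{i+1}+\frac{G_i}8+\frac{n_i^2F_i}{16}\le40\,d\ln n_i.$$

*Proof.* We use downward induction. For $i=L$, the last term of (2) is at most $3T/n_L^5\le d$, which proves the claim.

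Let $i<L$ and $n=n_i$. The induction hypothesis gives $G_{i+1}\le640\,d\ln n$. By Lemma 7 and $n\ge128$,
$$\frac{3N_{i+1}}{hn^5}\le\frac{3G_{i+1}}n+3F_i\le15\,d\ln n+\frac{n^2F_i}{16}.$$
Substitute this into (2). $\blacksquare$

### 3.4 The upper bounds in Theorems 1, 2 and 3(a)

Lemmas 7 and 8 give
$$N_1=O(dh),\qquad W_{i+1}+S_{i+1}\le680\,dh\,\frac{\ln n_i}{n_i},\qquad Q_i\le320\,dm_i.$$
The series $\sum_i(\ln n_i)/n_i$ converges, so
$$R_0:=N_1+\sum_{i=1}^L(W_{i+1}+S_{i+1})=O(dh).$$
Every round loses at most $1$. In particular, the regret is at most $T$.

*Posted prices.* A sale pays at least $\ell_t$. By (1), a sale above level $1$ loses at most $w_t$. Every round that is not a sale is a failure or a down probe. Hence
$$\mathrm{Reg}\le R_0+\sum_{i\le L}Q_i\le R_0+320\,d\sum_{i\le L}\Big(1+\frac h{n_i}\Big)=O\big(d(h+L)\big).$$
The two choices of $h$ give the upper bound in Theorem 1 and Theorem 3(a).

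*Menus.* Every round is a sale or a failure. A sale pays at least $\ell_t$, except that a down probe of level $i$ pays at least $\ell_t-1/n_i$. Since $m_i\le h$,
$$\mathrm{Reg}\le R_0+\sum_{i\le L}Q_i/n_i=O(dh).$$
The randomized variant gives the upper bound in Theorem 2. $\blacksquare$

**Remarks.**

1. Lemma 5 needs only an upper bound on $\gamma$. Its comparison holds for each fixed sequence of future contexts. The bounds therefore also hold if the buyer has arbitrary beliefs about future contexts, provided he regards them as unaffected by his choices.

2. Against a myopic buyer, the deterministic guarantee holds for every sequence, and hence against adaptive adversaries. It also covers the normalization of [7], where values lie in $[-1,1]$. Run the mechanism on $(1+v)/2$. Undoing this map doubles the losses on sales, and our proof already charges $1$ for each rejection.

## 4. Lower bounds

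Adding up $d$ one-dimensional lower bounds is not valid here. A strategic buyer's choices on one coordinate can reveal information about another. He may also accept prices above his value. We therefore give direct proofs.

Fix a mechanism on $K=[0,1]^d$. Choose the buyer's strategy by backward induction with a fixed tie-breaking rule. This strategy is measurable in his type $\theta$. For $\gamma=0$, it depends only on the current offer and value.

Let $V_t$ be the expectation of $\sum_{t'\ge t}\gamma^{t'-t}u_{t'}$, given the type and the history through round $t$. The buyer can always decline forever, so $V_t\ge0$. Put $U_t(\theta)=\mathbb E_\theta V_t$, with $V_{T+1}=0$.

We have $\mathbb E_\theta u_t=U_t-\gamma U_{t+1}$ and $v_t-\pi_t=(1-a_t)v_t+u_t$. Summing over $t$,
$$\mathrm{Reg}(\theta)=\sum_{t=1}^Tv_t\,\mathbb E_\theta[1-a_t]+U_1(\theta)+\frac1\tau\sum_{t=2}^TU_t(\theta).\tag{6}$$
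All terms are nonnegative. This is an exact form of the split into inefficiency and information rent used in [15].

### 4.1 The cost of patience

**Proposition 9.** Every menu mechanism has worst-case regret at least $\min\{T,d\tau\}/128$.

*Proof.* Let $k=\min\{T,\lceil\tau/4\rceil\}$ and $q=\min\{d,\lfloor T/k\rfloor\}$. Then $qk\ge\min\{T,d\tau\}/4$.

For $j\le q$, let $I_j$ be the $k$ rounds starting at $t_j=(j-1)k+1$. Use the context $\theta\mapsto\theta_j$ on $I_j$, and use $\theta\mapsto\theta_q$ in any remaining rounds. Draw the type uniformly from $\{\frac12,1\}^d$.

Let $\theta$ and $\theta'$ differ only in coordinate $j\le q$, with $\theta_j=\frac12$ and $\theta'_j=1$. We claim that for $1\le t\le t_j$,
$$U_t(\theta')\ \ge\ X:=\frac12\sum_{t'\in I_j}\gamma^{t'-t}\,\mathbb E_\theta a_{t'}.\tag{7}$$

Suppose first that $\gamma>0$. The two types have the same values before round $t$. Let $b$ and $b'$ be the expected discounted utilities that their respective strategies earn before round $t$. Type $\theta$ could imitate $\theta'$ before round $t$ and then decline forever, so
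$$b+\gamma^{t-1}U_t(\theta)\ge b'.$$
Type $\theta'$ could imitate $\theta$ throughout, so
$$b'+\gamma^{t-1}U_t(\theta')\ge b+\gamma^{t-1}\big(U_t(\theta)+X\big).$$
Adding the two inequalities gives (7).

If $\gamma=0$, only $t=t_j$ is nontrivial. The types act identically before that round, so they face the same distribution of offers in it. Type $\theta'$ can copy the choice of $\theta$, which gives (7).

Let $\bar a_j=\mathbb E[\sum_{t\in I_j}a_t\mid\theta_j=\frac12]$. Consider the rounds $t\ge1$ in the window $(t_j-k,t_j]$. For $t'\in I_j$ we have $t'-t\le2(k-1)\le\tau/2$, so $\gamma^{t'-t}\ge\frac12$ by Bernoulli's inequality. Averaging (7) over the prior gives $\mathbb E\,U_t\ge\bar a_j/8$.

The windows are disjoint. The total coefficient of window $j$ in (6) is $1$ for $j=1$, and $k/\tau\ge\frac14$ for $j\ge2$. The rounds of $I_j$ contribute at least $(k-\bar a_j)/4$ to the expectation of the first sum in (6). Thus
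$$\mathbb E\,\mathrm{Reg}\ge\sum_{j\le q}\Big(\frac{k-\bar a_j}4+\frac{\bar a_j}{32}\Big)\ge\frac{qk}{32}.\qquad\blacksquare$$

This completes the proof of Theorem 2.

### 4.2 The cost of binary feedback

**Proposition 10.** There is an absolute constant $J_0$ with the following property. Let $M=\lfloor T/d\rfloor\ge2$ and $J=\lfloor\log_2\log_2M\rfloor$. If $J\ge\max\{J_0,\tau\}$, then every posted-price mechanism has worst-case regret at least $dJ/32$.

*Proof.* Let the contexts cycle through the $d$ coordinates, and call each full cycle a *sweep*. Draw $\theta$ uniformly from $[\frac12,1]^d$. Suppose that the average regret $R$ is less than $dJ/32$.

Let $\rho_k$ be the expected number of rejections in sweep $k$. By (6),
$$\sum_{k\le M}\rho_k\le2R,\qquad\sum_t\mathbb EV_t\le\tau R.$$

*Prices must be accurate.* The utility $u_t$ equals $V_t$ minus $\gamma$ times the conditional expectation of $V_{t+1}$. Hence $\sum_t\mathbb E|u_t|\le2\tau R$. The posted price satisfies $|p_t-v_t|\le|u_t|+(1-a_t)$. Therefore
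$$\sum_{t\le dM}\mathbb E|p_t-v_t|\le4\tau R\le dJ^2.$$

Fix $n\le M$. Some fixed sweep among the first $n$ has a price vector $\hat p$ with $\mathbb E\|\hat p-\theta\|_1\le dJ^2/n$.

A real random variable with mean absolute value $\Delta$ has differential entropy at most $\ln(2e\Delta)$. By subadditivity and concavity, the conditional differential entropy of $\theta$ given $\hat p$ is at most $d\ln(2eJ^2/n)$. The differential entropy of $\theta$ is $-d\ln2$. So the mutual information satisfies
$$I(\theta;\hat p)\ge d\ln\frac n{4eJ^2}.\tag{8}$$

*Information requires rejections.* The vector $\hat p$ is a function of $a_1,\dots,a_{dn}$ and the seller's coins. The coins are independent of $\theta$, so
$$I(\theta;\hat p)\le\sum_{t\le dn}H(a_t).$$

If a bit is $0$ with probability $\rho$, its entropy is at most $\rho\ln(1/\beta)+\ln(1+\beta)$ for every $\beta>0$. This is Gibbs' inequality against the law $(\beta,1)/(1+\beta)$. Taking $\beta=k^{-2}$ in sweep $k$ gives
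$$I(\theta;\hat p)\le2\sum_{k\le n}\rho_k\ln k+2d.\tag{9}$$

*Summing over scales.* By (8) and (9), whenever $(4e^3J^2)^2\le n\le M$,
$$\sum_{k\le n}\rho_k\frac{\ln k}{\ln n}\ge\frac d4.$$
For $J_0$ large enough, this applies to $n=2^{2^j}$ for every integer $j\in[J/2,J]$. There are at least $J/2$ such integers.

Sum these inequalities. The coefficient of each $\rho_k$ is a geometric sum with ratio $\frac12$ and first term at most $1$. Hence
$$4R\ge2\sum_k\rho_k\ge\frac{dJ}8,$$
a contradiction. $\blacksquare$

If the hypotheses of Proposition 10 hold, then $\tau+\Lambda=O(J)$, and it gives the lower bound in Theorem 1. Otherwise $\Lambda=O(\tau)$, and Proposition 9 gives that bound. This completes the proof of Theorem 1.

## 5. A deterministic optimum for a fixed value

We now prove Theorem 3(b). Here a question can be repeated, so Zuo's fractional allocation can be replaced by a short run of posted prices.

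**Mechanism.** Let $\delta_0=1$ and $\delta_{k+1}=\delta_k^{3/2}/2$. Phase $k$ starts with an interval $[b,b+\delta]\subseteq[0,1]$, where $\delta=\delta_k$. We will show that it contains the value $v$. The floor is $\ell=\max\{0,b-\delta\}$.

If $\delta\le1/T$, post $\ell$ until the end. Otherwise put
$$n=\lceil6\delta^{-1/2}\rceil,\qquad\Delta=\delta/n,\qquad m=\lceil\delta\tau/2\rceil,\qquad D=\Big\lceil\tau\ln\frac8{\delta\Delta}\Big\rceil.$$

Run tests $j=1,\dots,n$, stopping after the first one that fails. Test $j$ posts $b+j\Delta$ for $m$ rounds. It then posts $\ell$ for $D$ rounds and ignores those responses. The test *passes* if more than half of its first $m$ offers are accepted.

If test $j$ fails, retain $[b+(j-2)\Delta,\ b+(j+1)\Delta]\cap[0,1]$. If all tests pass, retain $[b+(n-1)\Delta,\ b+\delta]$. The retained interval has length at most $3\Delta\le\delta_{k+1}$. Enlarge it within $[0,1]$ to length $\delta_{k+1}$ and start the next phase.

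**Correctness.** Suppose that a completed test at price $p$ passes although $v<p-\Delta$, or fails although $v>p+\Delta$. Then at least $m/2$ responses each lose more than $\Delta$ in current utility.

We have $\gamma^{m-1}\ge1-(m-1)/\tau\ge\frac12$. So the total loss, discounted to the start of the test, exceeds $m\Delta/4\ge\tau\delta\Delta/8$.

The buyer could instead respond myopically throughout the test and decline forever afterwards. This gives up at most $\tau\gamma^D\le\tau\delta\Delta/8$ of later utility, which contradicts rationality. By induction, every retained interval contains $v$.

**Regret.** Responses to the floor are ignored, so the buyer accepts it whenever $v>\ell$. The only other possibility is $v=\ell=0$. A floor round therefore loses at most $2\delta$. An accepted test price loses at most $\delta$.

A passed test has at most $(m-1)/2\le\delta\tau$ rejected test prices. At most one test in a phase fails or is cut off by the horizon. The phase therefore loses at most
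$$m+n(\delta\tau+\delta m+2\delta D)=O\big(1+\tau\sqrt\delta\,\ln(2/\delta)\big).$$

We have $\delta_k\le2^{-k}$, so the terms involving $\tau$ sum to $O(\tau)$. We also have $\delta_k\le2^{-(3/2)^{k-1}}$ for $k\ge1$, so there are $O(\Lambda)$ phases. The final run at the floor loses at most $2$. The total regret is $O(\tau+\Lambda)$. $\blacksquare$

## 6. Scope

Our results concern regret. We have not optimized constants or analyzed the running time of the contextual mechanism, which uses exact moments and quantiles of log-concave measures. The algorithm of [7] runs in polynomial time.

As in [7], tightness in $d$ is proved for the cube. Particular bodies, such as the Euclidean ball, may admit a smaller dependence on $d$. We also do not know whether deterministic contextual mechanisms need the factor $\ln(e\tau)$ in Theorem 3(a).

## References

1. K. Amin, A. Rostamizadeh, U. Syed. Learning prices for repeated auctions with strategic buyers. NIPS 2013.
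2. K. Amin, A. Rostamizadeh, U. Syed. Repeated contextual auctions with strategic buyers. NIPS 2014.
3. M. Castiglioni, F. E. Stradi. Decoupling corruption and horizon in robust contextual pricing. arXiv:2607.11210, 2026.
4. A. Drutsa. Horizon-independent optimal pricing in repeated auctions with truthful and strategic buyers. WWW 2017.
5. N. Haghtalab, T. Lykouris, S. Nietert, A. Wei. Learning in Stackelberg games with non-myopic agents. EC 2022; arXiv:2208.09407.
6. R. Kleinberg, T. Leighton. The value of knowing a demand curve: bounds on regret for online posted-price auctions. FOCS 2003.
7. A. Liu, R. Paes Leme, J. Schneider. Optimal contextual pricing and extensions. SODA 2021; arXiv:2003.01703.
8. J. Liu, Z. Huang, X. Wang. Learning optimal reserve price against non-myopic bidders. NeurIPS 2018.
9. L. Lovász, S. Vempala. The geometry of logconcave functions and sampling algorithms. Random Structures & Algorithms 30, 2007.
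10. M. Mohri, A. Muñoz Medina. Optimal regret minimization in posted-price auctions with strategic buyers. NIPS 2014.
11. R. Paes Leme, C. Podimata, J. Schneider. Corruption-robust contextual search through density updates. COLT 2022.
12. S. Sakaue. Minimax-optimal small-loss regret in online convex optimization and applications to contextual search and online inverse optimization. arXiv:2611.27572, 2026.
13. T. Zhang. Feel-good Thompson sampling for contextual bandits and reinforcement learning. SIAM Journal on Mathematics of Data Science 4, 2022.
14. A. Zhiyanov, A. Drutsa. Bisection-based pricing for repeated contextual auctions against strategic buyer. ICML 2020, PMLR 119:11469–11480.
15. S. Zuo. The power of menus in dynamic pricing: optimal regret and equivalence results. arXiv:2604.24093, 2026.
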